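# Permanent Bloch oscillations in a two-dimensional lattice with long-range correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse a wave packet on a biased $N\times N$ lattice whose random site energies have spectral density $k^{-\alpha}$. For $\alpha\ge2$ and any disorder strength, we prove that Bloch oscillations persist for all time, with bounds independent of $N$. The motion is carried by a bounded number of eigenstates, localized both along and across the field. The ideal Bloch trajectory is recovered at large $N$ if and only if $\alpha\ge2$. In this regime the spectrum of the centroid is a resolved doublet if and only if $\alpha\ge4$. For $\alpha\ge4$ we obtain a formula for the centroid that is valid uniformly in time, together with the splitting, the line widths and the long-time amplitude. This amplitude depends only on the field and the packet width, so it does not measure a distance between mobility edges.

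## 1. Introduction

An electron in a periodic lattice responds to a static field by oscillating [1]. Disorder usually spoils this motion, but long-range correlations can protect it. De Moura and Lyra introduced a chain whose site energies have a power-law spectral density, and reported a band of extended states [2]. It was later pointed out that the normalization of this potential makes it locally weaker as the sample grows, and the mobility edges were disputed [3,4]. A two-dimensional (2D) version was studied in Ref. [5].

Simulations of the biased chain showed Bloch-like oscillations, whose amplitude was identified with the width of the extended band [6,7]. De Moura, Lyra, Domínguez-Adame and Malyshev then simulated a $250\times250$ lattice with a diagonal bias $U$ [8]. They concluded that oscillations are sustained for $\alpha>2$, with amplitude $W_c/U$, where $W_c\approx2$ is the distance between the mobility edges. They also found two dominant frequencies. Keeping one harmonic of the potential, they traced these to its local gradient.

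The analytical results known to us do not cover this problem. The description of damping as dephasing of Wannier–Stark states [9,10] is one-dimensional and relies on approximations made for short times. Localization for all times has been proved for biased chains with bounded perturbations (see Ref. [11] and the work of de Oliveira and Pigossi cited there). In 2D it has been proved for a large set of irrational field directions and a decaying perturbation [12]. For a diagonal field, however, each Wannier–Stark level is macroscopically degenerate [13], and the potential of Ref. [8] is neither small nor decaying.

In this paper we treat the model of Ref. [8] at large $N$, keeping all harmonics and placing no restriction on time. We prove that the oscillations persist, including at the endpoint $\alpha=2$. We also find a second threshold at $\alpha=4$ and correct the interpretation of the amplitude. The proof adapts three known ideas: confinement by barriers [14,15], exclusion of resonances on a sequence of scales [16], and Wegner's estimate [17]. We derive the last of these by integrating by parts in the random phases, as in Malliavin calculus.

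## 2. Model and Formalism

Let $N$ be even and $\Lambda=\{1-N/2,\dots,N/2\}^2$, with open boundaries. For sites, $|m|$ is the maximum norm. The Hamiltonian is

$$H=K+f(m_x+m_y)+v_m,\qquad f=U/\sqrt2,\qquad v_m=\epsilon_m-\epsilon_0, \tag{1}$$

where $K$ is nearest-neighbour hopping of unit strength and $U>0$. Subtracting $\epsilon_0$ changes only a global phase. As in Ref. [8],

$$\epsilon_m=\zeta\sum_{k_x,k_y=1}^{N/2}|k|^{-\alpha/2}\cos\Big(\frac{2\pi k_xm_x}{N}+\phi_k\Big)\cos\Big(\frac{2\pi k_ym_y}{N}+\phi'_k\Big), \tag{2}$$

with independent uniform phases and $\alpha\ge0$. We fix $\zeta$ by $\mathbb E\,\epsilon_m^2=\Delta^2$ for an arbitrary $\Delta>0$. Reference [8] has $\Delta=1$. The angles $\phi_k\pm\phi_k'$ are again independent and uniform modulo $2\pi$, so

$$\epsilon_m=\sum_q a_q\cos(q\cdot m+\theta_q),\qquad q=\frac{2\pi}{N}(k_x,\pm k_y),\qquad a_q=\frac{\zeta}{2}|k|^{-\alpha/2}, \tag{3}$$

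with independent uniform $\theta_q$.

The initial state is $\psi_m(0)=\chi_{m_x}\chi_{m_y}$, where $\chi_a\propto e^{-a^2/4\sigma^2}$ is normalized. We put $\gamma=\sum_a\chi_a\chi_{a+1}$. The centroid along the field is

$$R(t)=2^{-1/2}\sum_m(m_x+m_y)|\psi_m(t)|^2. \tag{4}$$

All limits are $N\to\infty$ at fixed $\alpha,\Delta,U,\sigma$. Positive constants $c,C$ may depend on these four parameters. We write $X=O_P(x)$ if $X/x$ is bounded in probability, and $X=o_P(x)$ if $X/x\to0$ in probability. We say that $X$ has *exact order* $x$ if both $X/x$ and $x/X$ are $O_P(1)$.

**Statistics of the potential.** The typical slope $\delta$ and curvature $\kappa$ are defined by

$$\delta^2=\sum_qa_q^2|q|^2,\qquad \kappa^2=\sum_qa_q^2|q|^4. \tag{5}$$

Comparing sums with integrals gives their orders:

| | $\alpha<2$ | $\alpha=2$ | $2<\alpha<4$ | $\alpha=4$ | $4<\alpha<6$ | $\alpha=6$ | $\alpha>6$ |
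|---|---|---|---|---|---|---|---|
| $\delta$ | $1$ | $1/\sqrt{\ln N}$ | $N^{1-\alpha/2}$ | $\sqrt{\ln N}/N$ | $1/N$ | $1/N$ | $1/N$ |
| $\kappa$ | $1$ | $1/\sqrt{\ln N}$ | $N^{1-\alpha/2}$ | $1/N$ | $N^{1-\alpha/2}$ | $\sqrt{\ln N}/N^2$ | $1/N^2$ |

A real linear functional $X=\sum_m y_m\epsilon_m$ has variance $\frac12\sum_qa_q^2|\hat y(q)|^2$. We call $\hat y(q)=\sum_my_me^{iq\cdot m}$ its symbol.

**Lemma 1.** *If such an $X$ has variance $s^2>0$, then for all $x>0$*

$$\mathbb P(|X|\ge xs)\le2e^{-x^2/4},\qquad \mathbb P(|X|\le xs)\le C\sqrt x. \tag{6}$$

*Proof.* We have $X=\sum r_q\cos\theta'_q$ with independent uniform angles and $\sum r_q^2=2s^2$. The first bound is therefore Hoeffding's inequality.

The Bessel function $J_0$ obeys $|J_0(z)|\le(1+cz^2)^{-1/4}$. This follows from its expansions at $0$ and $\infty$ and from $|J_0|<1$ elsewhere. Hence $|\mathbb Ee^{itX}|=\prod|J_0(r_qt)|\le(1+2cs^2t^2)^{-1/4}$. The second bound now follows from Esseen's inequality [18], $\mathbb P(|X|\le u)\le Cu\int_{|t|\le1/u}|\mathbb Ee^{itX}|\,dt$. ∎

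The first bound gives $\|X\|_{L^p}\le Cs\sqrt p$ for $p\ge1$. For any variables with this moment bound, a union bound yields

$$\mathbb E\max_{i\le\nu}|X_i|\le Cs\sqrt{\ln 2\nu},\qquad \sup_m\frac{|X_m|}{\sqrt{\ln(2+|m|)}}=O_P(s). \tag{7}$$

The variance of $v_{n+m}-v_n$ is $D(m)^2=\sum_qa_q^2(1-\cos q\cdot m)$, so $D(m)\le\min(2\Delta,\delta|m|)$. For $1\le|m|\le\sqrt N$,

$$D(m)\asymp\begin{cases}\delta\sqrt{\ln2|m|},&\alpha=2,\\ \delta|m|^{\alpha/2-1},&2<\alpha<4,\\ \delta|m|,&\alpha\ge4.\end{cases} \tag{8}$$

The upper bounds follow from $1-\cos q\cdot m\le\min(2,|q|^2|m|^2)$. For $\alpha>2$, the lower bounds come from the modes with $|q|\le1/|m|$. For $\alpha=2$, each dyadic shell between $|q|\sim1/|m|$ and $|q|\sim1$ contributes at least $c\delta^2$ to $D(m)^2$.

**Wannier–Stark basis.** We use the following decay estimate.

**Lemma 2.** *Let a unit vector on a finite set of sites satisfy $d_n\Phi(n)+\sum_{n'}V_{nn'}\Phi(n')=0$, and let $\mu>0$. Call $n$ regular if $|d_n|>2\sum_{n'}|V_{nn'}|e^{\mu|n-n'|}$. Then $|\Phi(n)|\le e^{-\mu r(n)}$, where $r(n)$ is the distance from $n$ to the nearest irregular site.*

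*Proof.* Put $u(n)=e^{\mu r(n)}|\Phi(n)|$. At a regular site the equation gives $u(n)\le\frac12\max u$. The maximum is thus attained at an irregular site, where $u\le1$. ∎

For $v=0$, $H$ separates into two biased chains. Label the eigenvalues of one chain in increasing order by $a=1-N/2,\dots,N/2$. The $a$th lies within $2$ of $fa$, so by Lemma 2 its eigenvector decays from site $a$ faster than any exponential. Products of these eigenvectors form a real orthonormal basis $\varphi_n$, $n\in\Lambda$, with energies $E_n^0$. Writing $s_n=n_x+n_y$, we have

$$|\varphi_n(m)|\le C_\mu e^{-\mu|m-n|}\ \text{ for every }\mu,\qquad |E_n^0-fs_n|\le4. \tag{9}$$

The infinite chain has eigenvectors $J_{a-m}(2/f)$ and simple eigenvalues $fa$ [19]. Away from the ends, the eigenvectors of each chain solve the equation of the other up to $O(e^{-N})$. The reflection symmetry of the spectra about $f/2$ matches the labels. For $|n|\le N/4$ we therefore have, up to $O(e^{-N})$,

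$$\varphi_n(m)=J_{n_x-m_x}(2/f)\,J_{n_y-m_y}(2/f),\qquad E_n^0=fs_n,\qquad K\varphi_n=\sum_{i=x,y}(\varphi_{n+e_i}+\varphi_{n-e_i}). \tag{10}$$

These errors are smaller than every scale used below, and we omit them. We call a set with fixed $s_n$ a *row*.

For a vector $\Phi$, write $\Phi(n)=\langle\varphi_n,\Phi\rangle$ and $\|\Phi\|_B^2=\sum_{n\in B}|\Phi(n)|^2$. The equation $H\Phi=E\Phi$ has the form in Lemma 2, with $d_n=E_n^0+v_n-E$ and $V_{nn'}=\langle\varphi_n,(v-v_n)\varphi_{n'}\rangle$. From now on $\mu=1$, so $n$ is regular at energy $E$ when

$$|E_n^0+v_n-E|>2\Gamma_n,\qquad\Gamma_n=\sum_{n'}|V_{nn'}|e^{|n-n'|}. \tag{11}$$

By (9), $\Gamma_n\le C\sum_me^{-|m-n|}|v_m-v_n|$. Hence $\|\Gamma_n\|_{L^p}\le C\delta\sqrt p$, and (7) applies to the $\Gamma_n$ with $s=\delta$.

## 3. Results and discussion

Conservation of energy gives

$$UR(t)=4\gamma-\langle K\rangle_t+\langle v\rangle_0-\langle v\rangle_t. \tag{12}$$

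In the ideal infinite lattice, (10) gives $\langle K\rangle_t=4\gamma\cos ft$. The ideal trajectory is therefore

$$R_0(t)=\frac{4\gamma}{U}(1-\cos ft). \tag{13}$$

Its frequency is the Cartesian component $f$ of the bias. With weak correlations, this trajectory is lost within the first period.

**Theorem 1.** *Let $\alpha<2$ and $\eta>0$. There are $\xi>0$ and $t\in(0,2\pi/f)$ such that $\mathbb P(|R(t)-R_0(t)|\ge\xi)\ge1-\eta$ for all large $N$.*

*Proof.* Let $X=f(m_x+m_y)$, so that $UR=\langle X\rangle$. The initial state is real, so $\dot R(0)=0$. The part of $U\ddot R(0)=-\langle[H,[K,X]]\rangle_0$ that depends on $v$ is $2fG$, where

$$G=\sum_{m,i}\psi_m(0)\psi_{m+e_i}(0)(v_{m+e_i}-v_m).$$

This functional is nonzero, since it tends to $\gamma$ for $v_m=m_x$. Its variance tends to a positive multiple of $\int|q|^{-\alpha}|\hat y(q)|^2d^2q>0$, where $\hat y$ is its symbol. By Lemma 1, $G$ has exact order $1$.

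The operator $[H,[H,[K,X]]]$ has finite range, and its entries are at most quadratic in the nearby $v_m$. By (7) they are bounded by $O_P(1)(1+|m|)$. Also $\langle|m|\rangle_t\le C(1+t)$, because $[K,|m|]$ is bounded. So the third derivative of $R$ is $O_P(1)$ uniformly on the first period, and

$$U(R-R_0)=fGt^2+O_P(1)\,t^3.$$

A small fixed $t$ proves the claim. ∎

Strong correlations lead to our main result.

**Theorem 2.** *Let $\alpha\ge2$ and $\eta>0$. There are $M$ and $\xi>0$, independent of $N$, such that for all large $N$ the following hold with probability at least $1-\eta$.*

*(a) The packet never spreads: $\sup_t\sum_{|m|>M}|\psi_m(t)|^2\le\eta$.*

*(b) There are real numbers $A_l$ and $\omega_l$, with $|A_l|\le4$ and $|\omega_l-f|\le M\delta$, such that*

$$\sup_{t\in\mathbb R}\Big|UR(t)-4\gamma+\sum_{l=1}^MA_l\cos\omega_lt\Big|\le\eta. \tag{14}$$

*(c) The bound $U|R(t)-R_0(t)|\le4\eta$ holds for $|t|\le\xi/\delta$. It also holds throughout a set of Bloch periods of lower density at least $\xi$.*

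Every finite system is recurrent, so the content of the theorem lies in its uniformity in $N$. Ordinary perturbation theory reaches only $t\ll1/\delta$. To go further we must exclude leakage along the degenerate rows and tunnelling to distant resonant regions. We do this in three lemmas, all for $\alpha\ge2$.

Fix a large number $\bar\lambda$. For large $N$, choose $\lambda_0\in[\bar\lambda,\bar\lambda^{5/4})$ and $j_*$ so that the sequence $\lambda_{j+1}=\lambda_j^{5/4}$ ends at $\lambda_{j_*}=\ln N$. Define

$$\ell_j=\lfloor e^{\lambda_j}\rfloor,\qquad b_j=\lambda_j^4,\qquad\tau_j=e^{-b_j/3},\qquad B_j=\{n\in\Lambda:|n|\le\ell_j\},$$

$$I_j=\{E:\ |E|\le\lambda_j,\ \operatorname{dist}(E,f\mathbb Z)\le\delta\lambda_j^{1/3}\}.$$

The windows $I_j$ increase with $j$, and $B_{j_*}=\Lambda$. For $j<j_*$ we have $\lambda_j\le(\ln N)^{4/5}$, so $\ell_j=N^{o(1)}$. For large $\bar\lambda$, $\tau_j$ is smaller than any fixed negative power of $\ell_{j+1}$.

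**Lemma 3 (barriers).** *Let $j<j_*$. With probability at least $1-C\lambda_j^{-1/24}$, every site with $\big||n|-\ell_j\big|\le2b_j$ is regular at every $E\in I_j$.*

*Proof.* We drop the index $j$. Consider first the sites of this shell with $|s_n|>\lambda^2$. They have $|E_n^0-E|\ge f\lambda^2-\lambda$. By (7), the expected maximum of $|v_n|+2\Gamma_n$ over the shell is at most $C\sqrt\lambda$. These sites are thus regular, except with probability $C\lambda^{-3/2}$.

Every other site of the shell lies within $3b$ of one of the two points $p=\pm(\ell,-\ell)$. For either point, put

$$\Theta=\delta\lambda^{1/3}+\max_{|n-p|\le3b}\big(|v_n-v_p|+2\Gamma_n\big).$$

Equations (7) and (8) give

$$\mathbb E\Theta\le\delta\lambda^{1/3}+C\sqrt{\ln b}\max_{|m|\le3b}D(m)\le CD(p)\lambda^{-1/6}.$$

The worst case is $\alpha=2$, where $D(p)\asymp\delta\sqrt\lambda$. We also have $D(p)^2\le C\lambda^{-1/4}$. For $\alpha=2$ this follows from $\ln N\ge\lambda^{5/4}$, and for $\alpha>2$ from $D(p)\le N^{-c}$. Markov's inequality and Lemma 1 now show that

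$$\Theta<D(p)\lambda^{-1/12}<|v_p|<f/2,$$

except with probability $C\lambda^{-1/24}$. On this event $\operatorname{dist}(v_p,f\mathbb Z)>\Theta$, which implies (11). ∎

**Lemma 4 (no resonant tunnelling).** *Given $\eta>0$, take $\bar\lambda$ large and then $N$ large. With probability at least $1-\eta$, for every $j<j_*$ and every unit eigenvector $\Phi$ with energy in $I_j$,*

$$\min\big(\|\Phi\|_{B_j},\ \|\Phi\|_{B_{j+1}\setminus B_j}\big)\le\tau_j. \tag{15}$$

*Proof. Step 1: decoupling.* Assume the conclusion of Lemma 3 at all scales. Let

$$S^-=\{n:|n|\le\ell_j-b_j\},\qquad S^+=\{n\in B_{j+1}:|n|>\ell_j+b_j\}.$$

Let $\Pi^\pm$ project onto the span of the $\varphi_n$ with $n\in S^\pm$, and let $H^\pm$ be the compressions of $H$ to these spaces.

Lemma 2 gives $|\Phi(n)|\le e^{-b_j}$ when $\big||n|-\ell_j\big|\le b_j$. The corresponding bound holds at scale $j+1$, unless $j+1=j_*$, in which case there are no sites outside $B_{j+1}$. Thus, for $n\in S^\pm$ and $n'\notin S^\pm$, either $|n-n'|\ge b_j$ or $|\Phi(n')|\le e^{-b_j}$. Consequently

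$$\|(H^\pm-E)\Pi^\pm\Phi\|\le e^{-b_j}\sum_{n\in B_{j+1}}\Gamma_n\le\delta\,\ell_{j+1}^3e^{-b_j}. \tag{16}$$

By Markov's inequality, the last step fails with probability at most $C/\ell_{j+1}$.

*Step 2: separation of the two spectra.* Write $\ell=\ell_j$ and $\beta_q=2N^{-2}\sum_{m\in B_j}\cos q\cdot m$, so that $|\beta_q|\le C\ell^2/N^2$. On the torus of phases, define the vector field

$$Z=-2\sum_q\frac{\beta_q}{a_q}\sin\theta_q\,\frac{\partial}{\partial\theta_q}.$$

It acts on the potential as

$$Z\epsilon_m=\sum_q\beta_q\cos q\cdot m-\sum_q\beta_q\cos(q\cdot m+2\theta_q).$$

The vectors $\pm q$ cover the discrete Brillouin zone exactly once, apart from $O(N)$ points. By Fourier inversion, the first sum equals the indicator $1_{B_j}(m)$ up to $O(\ell^2/N)$. The second sum has variance at most $C\ell^4/N^2\le1/N$. By Hoeffding's inequality, the event

$$\Omega=\Big\{\max_m|Z\epsilon_m-1_{B_j}(m)|\le\tfrac18\Big\}$$

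has probability at least $1-e^{-cN}$. Moreover, (9) shows that $\|(1-1_{B_j})\Pi^-\|^2$ and $\|1_{B_j}\Pi^+\|^2$ are at most $C\ell^2e^{-b_j}\le1/8$, where $1_{B_j}$ acts on sites.

Let $F$ be a given ordered eigenvalue of $H^-$ minus a given ordered eigenvalue of $H^+$. It is a Lipschitz function of the phases, and the shift $\epsilon_0$ cancels in it. The min–max principle gives $ZF\ge\frac34-\frac14=\frac12$ almost everywhere on $\Omega$, and $|ZF|\le C\ell^2$ almost everywhere.

Let $h(x)$ be $x$ clipped to $[-u,u]$. Integration by parts gives

$$\mathbb E\big[1_{|F|\le u}\,ZF\big]=-\mathbb E\big[h(F)\operatorname{div}Z\big]\le u\Big(2\sum_q\beta_q^2/a_q^2\Big)^{1/2}.$$

With $a_{\min}=\min_qa_q$, it follows that

$$\mathbb P(|F|\le u)\le C\ell^2\Big(\frac{u}{Na_{\min}}+e^{-cN}\Big). \tag{17}$$

Take $u=\delta e^{-b_j/2}$ and sum over the at most $C\ell_{j+1}^4$ pairs of eigenvalues. If $\alpha<4$, then $Na_{\min}\asymp\delta$, and the sum is at most $1/\lambda_j$. If $\alpha\ge4$, then $\delta/(Na_{\min})\le N^\alpha$. The same conclusion then holds provided $\lambda_j\ge(\ln N)^{1/3}$, since this gives $b_j\ge(\ln N)^{4/3}$.

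When the two spectra are $u$ apart, one of them is at least $u/2$ from $E$. By (16), one of $\|\Pi^\pm\Phi\|$ is then at most $2\ell_{j+1}^3e^{-b_j/2}$. The sites between $S^-$ and $S^+$ add at most $C\ell_je^{-b_j}$, and (15) follows. The total failure probability so far is at most $C\sum_j\lambda_j^{-1/24}\le C\bar\lambda^{-1/24}$.

*Step 3: the remaining scales.* Let $\alpha\ge4$ and $\lambda_j<(\ln N)^{1/3}$. Then $2\ell_{j+1}\le r_*:=2\exp[(\ln N)^{5/12}]$. Separate the local gradient by writing

$$v_m=g\cdot m+\rho_m,\qquad g=(v_{e_x},v_{e_y}). \tag{18}$$

The symbol of $\rho_m$ is bounded by $C\min(|q||m|,|q|^2|m|^2)$. So $\rho_m$ has standard deviation at most $C\kappa|m|^2$, and at $\alpha=4$ also at most $C|m|\sqrt{\ln2|m|}/N$. Using (7), with the first bound for $\alpha>4$ and the second for $\alpha=4$, we get

$$\max_{0<|m|\le r_*}|\rho_m|/|m|=o_P(\delta).$$

By (8) and Lemma 1, $g_x-g_y$ has exact order $\delta$. Hence there is $L=L(\eta)$ such that, with probability at least $1-\eta/2$, for all $0<|n|\le r_*$,

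$$|g_x-g_y|\ge\delta/L,\qquad|g_y|\le L\delta,\qquad|\rho_n|\le\frac{\delta|n|}{4L},\qquad\Gamma_n\le L\delta|n|^{1/2}.$$

Consider a site with $\ell_j/2\le|n|\le2\ell_{j+1}$. If $|fs_n-E|\ge f/2$, it is regular because $|v_n|+\Gamma_n=o(1)$. Otherwise $|s_n|\le\lambda_j/f+1$ and $|fs_n-E|\le\delta\lambda_j^{1/3}$. Since $g\cdot n=(g_x-g_y)n_x+g_ys_n$, we then have $|v_n|\ge\delta|n|/2L$ for large $\bar\lambda$, and the site is again regular. Lemma 2 gives $\|\Phi\|_{B_{j+1}\setminus B_j}\le C\ell_{j+1}e^{-\ell_j/2}\le\tau_j$. ∎

Fix a real orthonormal eigenbasis of $H$. Let $\mathcal F_j$ consist of its members with energy in $I_j$ and $\|\Phi\|_{B_j}>\tau_j$. Let $\Pi_j$ project onto their span.

**Lemma 5 (few states carry the packet).** *Let $\Psi$ be $\psi(0)$ or a fixed $\varphi_n$. There is $Y=O_P(1)$, not depending on $\bar\lambda$, such that for large $\bar\lambda$, on the event of Lemma 4 and for all $j<j_*$,*

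$$|\mathcal F_j|\le2|B_j|,\qquad\sum_{\Phi\in\mathcal F_j}\|\Phi\|_{\Lambda\setminus B_j}\le\frac1{\ell_j},\qquad\|(1-\Pi_j)\Psi\|\le Y\lambda_j^{-1/3}. \tag{19}$$

*Proof.* For a basis eigenvector with energy in $I_j$, define its type as the least $i\ge j$ with $\|\Phi\|_{B_i}>\tau_i$. It exists because $B_{j_*}=\Lambda$. Applying (15) at scales $i,i+1,\dots$ gives $\|\Phi\|_{\Lambda\setminus B_i}\le2\tau_i$. In particular $\|\Phi\|_{B_i}^2\ge1/2$, so by orthonormality at most $2|B_i|$ eigenvectors have type $i$. The case $i=j$ proves the first two claims.

An eigenvector of type $i>j$ has $\|\Phi\|_{B_j}\le\tau_{i-1}$. The total weight in $B_j$ of all such eigenvectors is at most $\sum_{i>j}2|B_i|\tau_{i-1}^2\le\ell_j^{-2}$. The projection of $\Psi$ onto them therefore has norm at most $\ell_j^{-1}+\|\Psi\|_{\Lambda\setminus B_j}\le\lambda_j^{-1/3}$.

It remains to treat energies outside $I_j$. Let $d(E)=\operatorname{dist}(E,f\mathbb Z)$. Since $\mathbb E\|v\varphi_n\|\le C\delta(1+|n|)$ and $\Psi(n)$ decays exponentially,

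$$\|d(H)\Psi\|\le\sum_n|\Psi(n)|\,\|(H-fs_n)\varphi_n\|=O_P(\delta).$$

Likewise $\|H\Psi\|=O_P(1)$. Chebyshev's inequality for the spectral measure gives the last claim, with $Y=1+\|d(H)\Psi\|/\delta+\|H\Psi\|$. ∎

*Proof of Theorem 2.* Expand $\Pi_j\psi(t)$ in the eigenvectors of $\mathcal F_j$. Equations (19) and (9) give

$$\sup_t\sum_{|m|>2\ell_j}|\psi_m(t)|^2\le(Y+2)^2\lambda_j^{-2/3},\qquad j<j_*. \tag{20}$$

The case $j=0$, with $\bar\lambda$ large, proves (a).

By (7), $|v_m|\le Y'\lambda_{j+1}^{1/2}=Y'\lambda_j^{5/8}$ for all $j$ and $|m|\le2\ell_{j+1}$, where $Y'=O_P(1)$ does not depend on $\bar\lambda$. Summing (20) over annuli gives

$$\sup_t\langle|v|\rangle_t\le\max_{|m|\le2\ell_0}|v_m|+Y'(Y+2)^2\sum_j\lambda_j^{-1/24}.$$

The first term is $o_P(1)$, and $\bar\lambda$ can be taken arbitrarily large. With (12) this yields

$$\sup_t\big|UR(t)-4\gamma+\langle K\rangle_t\big|=o_P(1). \tag{21}$$

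Each $\Phi\in\mathcal F_0$ has energy $E_\Phi$ within $\delta\lambda_0^{1/3}$ of $fs$ for some integer $s$. Let $\Phi'$ keep only its components in $B_0$ on row $s$. For the other $n\in B_0$, the eigenvalue equation gives $|\Phi(n)|\le\Gamma_n/|d_n|=o_P(1)$. Hence, by (19),

$$\sup_t\Big\|\psi(t)-\sum_{\Phi\in\mathcal F_0}\langle\Phi,\psi(0)\rangle e^{-iE_\Phi t}\Phi'\Big\|\le(Y+1)\lambda_0^{-1/3}+o_P(1).$$

Now $\|K\|\le4$, and by (10) $K$ connects only adjacent rows. Its expectation in the approximating vector is thus a sum of at most $4|B_0|^2$ cosines. Their coefficients are at most $4$ in modulus, and their frequencies lie within $2\delta\lambda_0^{1/3}$ of $f$. Since $\lambda_0<\bar\lambda^{5/4}$, this and (21) prove (b).

Setting $t=0$ in (14) gives $|\sum A_l-4\gamma|\le\eta+o(1)$. The first part of (c) follows for $\xi\le\eta/4M^2$.

For the second part, divide the torus $(\mathbb R/2\pi\mathbb Z)^M$ into $Q$ cubes of side at most $\eta/4M$, with $Q$ independent of $N$. Assign to each integer $k$ the point $(2\pi k\omega_l/f)_l$. Call $k$ good if all its coordinates are within $\eta/4M$ of zero. Two integers assigned to the same cube have a good difference. So at most $Q$ translates of the good set cover $\mathbb Z$, and its lower density is at least $1/Q$. During a good period, $|\cos\omega_lt-\cos ft|\le\eta/4M+o(1)$ for every $l$, which gives (c). ∎

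We turn to the structure of the Bloch line. For $\alpha\ge4$ we have $\kappa/\delta\to0$. The local gradient then lifts the degeneracy of each row, and the motion can be found explicitly. Define

$$c_a=\sum_{a'\in\mathbb Z}\chi_{a'}J_{a-a'}(2/f),\qquad c_n=c_{n_x}c_{n_y},\qquad\bar v_n=\sum_m\varphi_n(m)^2v_m.$$

The $c_n$ are the components of $\psi(0)$, and $\sum_nc_nc_{n+e_i}=\gamma$. The quantity $\bar v_n$ is the first-order level shift used in one dimension in Ref. [10].

**Theorem 3.** *Let $\alpha\ge4$. There are frequencies $\omega_{n,i}$, one for each bond $(n,n+e_i)$, with the following properties.*

*(a) Uniformly in time,*

$$UR(t)=4\gamma-2\sum_{n,i}c_nc_{n+e_i}\cos\omega_{n,i}t+o_P(1). \tag{22}$$

*(b) For fixed $n$, with $g$ as in (18),*

$$\omega_{n,i}=f+\bar v_{n+e_i}-\bar v_n+o_P(\kappa)=f+g_i+O_P(\kappa). \tag{23}$$

*The splitting $g_x-g_y$ has exact order $\delta$. For fixed $n\ne n'$, the spacing $\omega_{n,i}-\omega_{n',i}$ has exact order $\kappa$.*

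*(c) The variance of $UR(t)$ over infinite time tends in probability to $W_\infty^2/8$, where*

$$W_\infty=4\sqrt2\,\Big(\sum_ac_a^2c_{a+1}^2\Big)^{1/2}\Big(\sum_ac_a^4\Big)^{1/2}. \tag{24}$$

*Proof.* Let $\tilde\varphi_n$ be the Bessel product (10) for the field components $f+g_x$ and $f+g_y$, and let $\tilde E_n=fs_n+g\cdot n$. For fixed $n$,

$$(H-\tilde E_n)\tilde\varphi_n=\rho\,\tilde\varphi_n. \tag{25}$$

By (7), $\sup_m|\rho_m|/(1+|m|)^3=O_P(\kappa)$. The Bessel states decay faster than exponentially and depend smoothly on the field. Hence

$$\|\tilde\varphi_n-\varphi_n\|=o_P(1),\qquad\|\rho\tilde\varphi_n\|=O_P(\kappa),\qquad\|\rho(\tilde\varphi_n-\varphi_n)\|=o_P(\kappa).$$

Apply Lemma 5 to $\varphi_n$. For large $\bar\lambda$, with probability close to one, some $\Phi\in\mathcal F_0$ has $|\Phi(n)|^2\ge1/(4|B_0|)$. Pairing (25) with $\Phi$ gives $E_\Phi=\tilde E_n+O_P(\kappa)$.

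For any other $n'\in B_0$, we have $|\tilde E_{n'}-\tilde E_n|\ge\min(|g_x-g_y|,f/2)$ with probability tending to one. Pairing (25) for $n'$ with $\Phi$ gives $\langle\Phi,\tilde\varphi_{n'}\rangle=O_P(\kappa/\delta)=o_P(1)$. By (19), $|\Phi(n)|^2\ge1-\ell_0^{-2}-o_P(1)$.

Let $\Phi_n$ be the basis eigenvector of largest overlap with $\varphi_n$, with its sign chosen to make the overlap positive, and let $E_n$ be its energy. Since $\bar\lambda$ is arbitrary, we have shown that $\|\Phi_n-\varphi_n\|=o_P(1)$. Therefore

$$\sup_t\Big\|\psi(t)-\sum_nc_ne^{-iE_nt}\varphi_n\Big\|=o_P(1).$$

Equations (10) and (21) now give (a), with $\omega_{n,i}=E_{n+e_i}-E_n$.

Using (25) once more,

$$E_n-\tilde E_n=\frac{\langle\Phi_n,\rho\tilde\varphi_n\rangle}{\langle\Phi_n,\tilde\varphi_n\rangle}=\langle\varphi_n,\rho\varphi_n\rangle+o_P(\kappa).$$

The density $\varphi_n^2$ is symmetric about $n$, so $E_n=fs_n+\bar v_n+o_P(\kappa)$. This proves (23). The order of $g_x-g_y$ was found in Lemma 4.

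Up to $o_P(\kappa)$, the spacing $\omega_{n,i}-\omega_{n',i}$ is a linear functional with symbol

$$(e^{iq\cdot n}-e^{iq\cdot n'})(e^{iq_i}-1)\sum_m\varphi_0(m)^2e^{iq\cdot m}.$$

Its modulus is $O(|q|^2)$ everywhere, and is comparable to $|q\cdot(n-n')||q_i|$ for small $q$. Its variance is therefore comparable to $\kappa^2$, and Lemma 1 completes (b).

By (b), any fixed finite set of the frequencies is positive and pairwise distinct with probability tending to one. The coefficients in (22) are absolutely summable. The time variance thus tends to $2\sum_{n,i}c_n^2c_{n+e_i}^2=W_\infty^2/8$. ∎

For times $t=o(1/\kappa)$, Theorem 3 reduces to

$$UR(t)=2\gamma\sum_{i=x,y}\big[1-\cos(f+g_i)t\big]+o_P(1). \tag{26}$$

This establishes the gradient mechanism proposed in Ref. [8] for the full potential. The splitting is of order $1/N$ for $\alpha>4$ and $\sqrt{\ln N}/N$ at $\alpha=4$. Each member of the doublet is itself a cluster of lines, which dephases on the time scale $1/\kappa$. This scale grows as $N^{\alpha/2-1}$ for $4\le\alpha<6$ and as $N^2$ for $\alpha>6$.

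The theorem also determines the amplitude. The initial peak-to-peak excursion is $8\gamma/U$. Over long times, the signal has the power of a sinusoid with excursion $W_\infty/U$. Neither quantity depends on $\alpha$ or $\Delta$.

Nor is $W_\infty$ a bandwidth. We have $W_\infty\le4\sqrt2\max_ac_a^2$, which tends to zero as $U\to0$ because $\max_a|J_a(2/f)|\to0$. For wide packets at fixed $U$, the identity $\sum_aJ_a=1$ lets us replace $c_a$ by $\chi_a$ to leading order, giving $W_\infty\sim\sqrt{8/\pi}/\sigma$. Extrapolated to $\sigma=1$ this is about $1.6$, comparable to the value $W_c\approx2$ of Ref. [8]. This last comparison is only suggestive.

The doublet picture fails below $\alpha=4$, and no fixed number of lines can replace it.

**Theorem 4.** *Let $2\le\alpha<4$ and let $r$ be a positive integer. There is $\xi>0$ such that, for all large $N$, the following holds with probability at least $\xi$. On $[0,4\pi/\delta]$, the function $UR$ is at uniform distance at least $\xi$ from every sum of a constant and $r$ sinusoids.*

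*Proof.* Consider the Hilbert space of real functions on $\mathbb Z^2$ that vanish at the origin, with $\|w\|_*^2=\sum_me^{-|m|}w_m^2$. The laws of $v/\delta$ are tight in this space, because $\mathbb E(v_m/\delta)^2\le|m|^2$.

Since $\max_qa_q|q|/\delta=O(N^{\alpha/2-2})\to0$, the Lindeberg theorem shows that $v/\delta$ converges in law to a centred Gaussian field. Every nonzero continuous functional of this field has variance $c\int|q|^{-\alpha}|\hat y(q)|^2d^2q>0$. A Gaussian measure with this property gives positive mass to every open ball. Taking $P_m=m_x^2+m_y^2$, we obtain

$$\liminf_{N\to\infty}\mathbb P\big(\|v/\delta-P\|_*<\eta\big)>0\qquad\text{for every }\eta>0. \tag{27}$$

In the basis (10), $m_i=n_i-K_i/f$, where $K_i$ is the hopping along direction $i$. So $P$ has diagonal elements $P_{nn}=n_x^2+n_y^2+4/f^2$. Its other elements join $n$ only to $n\pm e_i$ and $n\pm2e_i$, all of which lie in other rows. On the event in (27), the vector

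$$\varphi_n'=\varphi_n+\delta\sum_{n':\,s_{n'}\ne s_n}\frac{P_{n'n}}{f(s_n-s_{n'})}\varphi_{n'}$$

therefore satisfies $\|(H-fs_n-\delta P_{nn})\varphi_n'\|\le C_n\delta(\eta+\delta)$. By Duhamel's formula, $\varphi_n$ evolves with energy $fs_n+\delta P_{nn}$ for $t\le4\pi/\delta$, up to an error $C_n'(\eta+\delta)$.

Truncate the expansion of $\psi(0)$ and use (21). For $\eta$ small and $N$ large, $UR(t)$ is then as close as we wish on this interval to

$$4\gamma-4\sum_ac_ac_{a+1}\cos\big[(f+(2a+1)\delta)t\big],$$

with probability bounded away from zero. At multiples of $2\pi/f$ this expression equals $\mathcal A(\delta t)$, where

$$\mathcal A(x)=4\gamma-4\sum_ac_ac_{a+1}\cos(2a+1)x.$$

We claim that $\mathcal A$ has infinitely many nonzero Fourier coefficients. For $a\ge0$, the coefficient of $\cos(2a+1)x$ is $-4(c_ac_{a+1}+c_{-a}c_{-a-1})$. Because $\chi$ is even and $J_{-k}=(-1)^kJ_k$, we have

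$$c_a=p_a+o_a,\qquad c_{-a}=(-1)^a(p_a-o_a),$$

where $p_a$ and $o_a$ are the parts of the sum defining $c_a$ with even and odd $a'$. The coefficient is therefore $-8(p_ao_{a+1}+o_ap_{a+1})$. For large $k$, $J_k(2/f)\sim f^{-k}/k!$ is positive, so the negative terms in $p_a$ and $o_a$ total $O(e^{-ca^2})$. The terms $a'=0$ and $a'=1$ exceed this for large $a$. Thus $p_a,o_a>0$ for large $a$, which proves the claim.

The translates of $\mathcal A$ consequently span an infinite-dimensional space. So there are points $x_i,x_l'\in[0,2\pi]$, with $1\le i,l\le2r+2$, for which the matrix $[\mathcal A(x_i+x_l')]$ is invertible. Round $x_i/\delta$ and $x_l'/\delta$ down to multiples $t_i,t_l'$ of $2\pi/f$. On the above event, $[UR(t_i+t_l')]$ stays a fixed distance from the singular matrices. For a constant plus $r$ sinusoids, the corresponding matrix has rank at most $2r+1$. This proves the theorem. ∎

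## 4. Summary and concluding remarks

For the biased 2D lattice with spectral density $k^{-\alpha}$, we have established three regimes at large $N$.

(i) For $\alpha<2$, the centroid leaves the ideal Bloch trajectory within one period.

(ii) For $\alpha\ge2$, the packet stays localized and oscillates forever, with frequencies within $O(\delta)$ of $U/\sqrt2$. It regains the ideal amplitude, to any prescribed accuracy, during a fraction of all periods that is bounded below independently of $N$.

(iii) Within regime (ii), the line is a resolved doublet with probability tending to one exactly when $\alpha\ge4$. The splitting then has order $\delta$, each member has width of order $\kappa$, and the long-time amplitude is given by (24).

These results prove and sharpen the persistence and the doublet observed in Ref. [8]. They also show that the states carrying the oscillations are localized, and that the limiting amplitudes obtained here contain no information about mobility edges.

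The theorems are asymptotic and supply no error bars at $N=250$. At $\alpha=2$ and $\alpha=4$ the small parameters are only logarithmic, so the limits may be approached slowly. We make no claim about the spectrum at zero field, or about long times when $\alpha<2$.
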